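# The Bergman distance of non-hyperconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bergman distance of every bounded pseudoconvex balanced domain grows at least like $\log\log\log(1/\delta)$, where $\delta$ is the boundary distance. This rate is optimal in every dimension $n\ge4$. The lower bound needs no symmetry: it holds on relatively compact sublevel sets of arbitrary plurisubharmonic functions. We also show that a bounded pseudoconvex Hartogs domain over a Bergman complete base need not be Bergman complete, which answers a question of Jarnicki, Pflug and Zwonek. Over a Zalcman type domain, all such Hartogs domains are Bergman complete exactly when the base is hyperconvex.

## 0. Introduction

This paper studies the Bergman distance $b_D$ of bounded pseudoconvex domains that need not be hyperconvex, together with the property
$$K_D(z)\to\infty\quad\text{as } z\to\partial D. \tag{$*$}$$
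We start from two theorems of Jarnicki, Pflug and Zwonek [Jar-Pfl-Zwo]:

– bounded pseudoconvex balanced domains satisfy $(*)$ and are Bergman complete;

– bounded pseudoconvex Hartogs domains with balanced fibers are Bergman complete if the base is complete for the inner Carathéodory distance $c^i$.

The first theorem gives no rate of growth. About the second, its authors asked whether Bergman completeness of the base would suffice.

Lower bounds for $b_D$ are known on hyperconvex domains ([Die-Ohs], [Bło 2], [Chen 4], [Chen-Zhe]). The most general ones are due to Chen and Xiong [Chen-Xio]. They depend on the decay of a negative plurisubharmonic exhaustion function $\rho$, and give a triple logarithm when $-\rho\le C(\log1/\delta_D)^{-\alpha}$. A balanced domain with discontinuous Minkowski functional has no negative exhaustion function at all.

We prove that nevertheless every bounded pseudoconvex balanced domain in $\mathbb C^n$ satisfies
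$$b_D(0,z)\ge\frac{1}{\log(4n+3)}\,\log\log\log\frac1{\delta_D(z)}-C$$
near the boundary. The same holds for relatively compact components of $\{u<0\}$, for any plurisubharmonic $u$ on a pseudoconvex domain (Theorem 2.1). For $n\ge4$ the triple logarithm cannot be improved, even for complete Reinhardt domains (Theorem 3.1).

Bergman completeness of Hartogs domains is known over hyperconvex bases (see [Jar-Pfl]) and for certain special fiber radii ([Chen 3], [Chen-For-Wu]). We extend the former result to a class of bases that is stable under taking sublevel sets (Theorem 4.1). On the other hand, the question above has a negative answer, already for a planar base satisfying $(*)$ (Example 5.3). For Zalcman type bases we find the exact condition (Corollary 5.2).

## 1. Definitions and known results

Let $D\subset\mathbb C^n$ be a bounded domain. We write $\delta_D$ for the boundary distance, $L^2_h(D)$ for the Bergman space, and $K_D(z)=K_D(z,z)$ for the Bergman kernel. The Bergman metric $\beta_D$ is the square root of the Levi form of $\log K_D$, and $b_D$ is its integrated form. Put $f_z=K_D(\cdot,z)/\sqrt{K_D(z)}$. Then $\|f_z\|=1$, and $\langle F,f_z\rangle=F(z)/\sqrt{K_D(z)}$ for $F\in L_h^2(D)$.

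Let $g_D(\cdot,q)$ be the pluricomplex Green function with pole $q$, and put
$$A_D(q)=\{g_D(\cdot,q)<-1\}.$$
This set increases with $D$. We normalize $dd^c$ so that $(dd^c\log|z|)^n$ is the unit mass at $0$. The unit disc is denoted by $\mathbb D$, and $c,C$ are positive constants that may change from line to line.

We shall use the following results.

**Theorem 1.1** (see [Kob], [Bło 2]). *We have $b_D(z,z')\ge\arccos|\langle f_z,f_{z'}\rangle|$. If $|F(z)|^2/K_D(z)\to0$ as $z\to\partial D$ for every $F\in L^2_h(D)$, then $D$ is Bergman complete.*

**Theorem 1.2** (see [Ohs-Tak]). *If $D$ is pseudoconvex and $\Lambda$ is a complex line, then $K_{D\cap\Lambda}\le CK_D$ on $D\cap\Lambda$, where $C$ depends only on $n$ and $\operatorname{diam}D$.*

**Theorem 1.3** (see [Chen 1], [Her], [Bło 2]). *If $D$ is pseudoconvex, $q\in D$ and $F\in L^2_h(D)$, then*
$$|F(q)|^2\le c_nK_D(q)\int_{A_D(q)}|F|^2 .$$

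**Theorem 1.4** (Hörmander's estimate, see [Bło 2]). *Let $D$ be pseudoconvex, and let $\varphi,\psi$ be plurisubharmonic with $\psi$ smooth. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$, where $H\ge0$ is locally bounded. Then $\bar\partial s=\alpha$ has a solution with $\int_D|s|^2e^{-\varphi-\psi}\le\int_DHe^{-\varphi-\psi}$.*

**Theorem 1.5** (see [Bło 1], [Bło-Pfl]). *If $D$ is hyperconvex and $w$ is plurisubharmonic on $D$ with $-1\le w\le0$, then*
$$\int_D|g_D(\cdot,q)|^n(dd^cw)^n\le n!\,|w(q)|.$$

**Theorem 1.6** (see [ACKPZ, Proposition 6.1]). *Let $B$ be a ball. For compact $E\subset B$ put*
$$\operatorname{Cap}E=\sup\Big\{\int_E(dd^cw)^n:\ w\in PSH(B),\ -1\le w\le0\Big\}.$$
*Then $\operatorname{vol}E\le C\exp(-(\operatorname{Cap}E)^{-1/n})$, where $C$ depends only on $n$ and the radius of $B$.*

## 2. Balanced domains and sublevel sets

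**Theorem 2.1.** *Let $u$ be plurisubharmonic on a pseudoconvex domain $U\subset\mathbb C^n$. Let $D\Subset U$ be a connected component of $\{u<0\}$, and fix $z_0\in D$. Then, for $z$ near $\partial D$,*
$$K_D(z)\ge\frac{c}{\delta_D(z)^2},\qquad b_D(z_0,z)\ge\frac1{\log(4n+3)}\log\log\log\frac1{\delta_D(z)}-C. \tag{2.1}$$
*In particular, (2.1) holds for every bounded pseudoconvex balanced domain.*

For the last assertion take $U=\mathbb C^n$ and $u=\log h$, where $h$ is the Minkowski functional. The kernel estimate is a routine application of Theorem 1.2, and the polydisc shows that it is sharp. The substance of the theorem is the distance estimate.

The first lemma is due to Chen and Xiong [Chen-Xio, Section 3] in the hyperconvex case, and their proof extends to our setting. They also split $A_D(q)$ into a boundary layer and a set of small volume, as we do below. What replaces their exhaustion function here is Lemma 2.4, combined with the kernel estimate.

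**Lemma 2.2.** *Let $v<0$ be plurisubharmonic on a bounded pseudoconvex domain $\Omega$. For $q\in\Omega$ and $a,t>0$,*
$$\operatorname{vol}\big(\{g_\Omega(\cdot,q)<-t\}\cap\{v<-a\}\big)\le C\exp\Big(-t\Big(\frac a{n!\,|v(q)|}\Big)^{1/n}\Big),$$
*where $C$ depends only on $n$ and an upper bound for $\operatorname{diam}\Omega$.*

*Proof.* Let $E$ be a compact subset of the set in question. Exhausting $\Omega$, we find a hyperconvex $\Omega'\Subset\Omega$, containing $E$ and $q$, with $g_{\Omega'}(\cdot,q)<-t$ on $E$. Let $B\supset\Omega$ be a ball, and let $w\in PSH(B)$ satisfy $-1\le w\le0$. The function $\max\{w,v/a\}$ equals $w$ on the open set $\{v<-a\}$. Theorem 1.5, applied to it on $\Omega'$, gives $t^n\int_E(dd^cw)^n\le n!\,|v(q)|/a$. Now use Theorem 1.6. ∎

**Lemma 2.3.** *Let $\Omega$ be a domain of diameter at most $R$. Suppose that $B(p,\rho)\subset\Omega$, $0<r<\rho$ and $|q-p|\le r/2$. Then*
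$$A_\Omega(q)\subset\{g_\Omega(\cdot,p)<-1/\kappa\},\qquad\text{where }\ \kappa=\frac{\log(2R/r)}{\log(\rho/r)}.$$

*Proof.* On $\overline B(p,r)$ we have $\kappa g_\Omega(\cdot,p)\le\log(r/2R)<-1$. On $\partial B(p,r)$ we have $\log(|y-q|/R)\ge\log(r/2R)$. Consider the function equal to $\log(|y-q|/R)$ on this ball and to $\max\{\log(|y-q|/R),\kappa g_\Omega(y,p)\}$ outside it. It is negative and plurisubharmonic, with a logarithmic pole at $q$. Hence $g_\Omega(\cdot,q)\ge\kappa g_\Omega(\cdot,p)$ outside the ball. ∎

For the rest of the section $U,u,D$ are as in Theorem 2.1. Fix a pseudoconvex domain $U'$ with $D\Subset U'\Subset U$, and let $R=\operatorname{diam}U'$. For $z\in D$ put $B_z=\overline B(z,\delta_D(z)/8)$ and
$$L(z)=\log\frac{8R}{\delta_D(z)}>2,\qquad \varepsilon(z)=-\max_{B_z}u,\qquad N(z)=L(z)+\frac1{\varepsilon(z)}.$$
The maximum of $u$ over a ball is convex in the logarithm of the radius, so it is continuous in the center and the radius. Hence $N$ is continuous.

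The next lemma is a quantitative form of the usual cut-off method of approximation (compare [Chen 1], [Chen-For-Wu]).

**Lemma 2.4.** *For every $\tau>0$ there is $C_0$ with the following property. For each $z\in D$ there are a number $m\in[N(z)^2,C_0N(z)^2]$ and a function $F\in\mathcal O(D)$ such that*
$$\|F-f_z\|\le\tau,\qquad\sup_D|F|\le e^{C_0m},\qquad\int_{D\cap\{u\ge-1/m\}}|F|^2\le\tau^2 .$$

*Proof.* Write $f=f_z$, and extend $f$ by zero to the other components of $\{u<0\}$. Let $J$ be a large integer. The sets $\{-2\le mu\le-1\}$, where $m=4^iN(z)^2$ and $1\le i\le J$, are disjoint. Choose $m$ so that the integral of $|f|^2$ over the corresponding set is at most $1/J$.

Let $u_\nu\downarrow u$ be smooth and plurisubharmonic near $\overline{U'}$, and put $T_\nu=U'\cap\{-2\le mu_\nu\le-1\}$. Fatou's lemma gives $\limsup_\nu\int_{T_\nu}|f|^2\le1/J$.

Since $N^2\ge4L/\varepsilon$, for large $\nu$ we have $mu_\nu\le-m\varepsilon(z)/2\le-2L(z)$ on $B_z$. Therefore
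$$G_\nu(y)=\begin{cases}\log(|y-z|/R),&y\in B_z,\\ \max\{\log(|y-z|/R),\,mu_\nu(y)\},&y\in U'\setminus B_z\end{cases}$$
is plurisubharmonic on $U'$, and $G_\nu\ge-2$ on $T_\nu$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Because $u\le u_\nu$, the function $\chi(mu_\nu)f$ is smooth on $U'$. Apply Theorem 1.4 with
$$\varphi=2nG_\nu,\qquad\psi=\log(1+e^{mu_\nu}),\qquad\alpha=\bar\partial(\chi(mu_\nu)f).$$
We may take $H=C|f|^2\mathbf 1_{T_\nu}$. For large $\nu$ we obtain $s_\nu$ such that $F_\nu=\chi(mu_\nu)f-s_\nu$ is holomorphic on $U'$ and
$$\int_{U'}|s_\nu|^2e^{-\varphi-\psi}\le C/J,$$
with $C$ depending only on $n$. The singularity of $\varphi$ forces $s_\nu(z)=0$, so $F_\nu(z)=f(z)$. Moreover,
$$\varphi+\psi\le\log2+(2n+1)m\max\{u_\nu,0\}. \tag{2.2}$$

Thus $\|F_\nu\|_{L^2(U')}\le e^{Cm}$. A subsequence converges locally uniformly to some $F\in\mathcal O(U')$ with $F(z)=f(z)$ and $\sup_D|F|\le e^{Cm}$. On $D$ put $s=\chi(mu)f-F$. Since $u<0$ on $D$, (2.2) and Fatou's lemma give $\|s\|^2\le2C/J$.

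It follows that $\|F\|\le1+\|s\|$. Since $\langle F,f\rangle=1$, we get
$$\|F-f\|^2=\|F\|^2-1\le2\|s\|+\|s\|^2.$$
Finally, $F=-s$ on $D\cap\{u\ge-1/m\}$. It remains to choose $J$ large in terms of $\tau$ and $n$. ∎

*Proof of Theorem 2.1.* **The kernel.** Fix $d>0$ such that $\overline B(p,d)\subset U$ for all $p\in\partial D$. Let $p$ be a boundary point nearest to $z$, and let $\Lambda$ be the complex line through $z$ and $p$.

The component $\Gamma$ of $p$ in $(\Lambda\setminus D)\cap\overline B(p,d)$ contains a point $p'$ with $|p'-p|=d$. Otherwise $p$ would lie in a relatively open set $V\subset\Lambda\cap B(p,d)$ with $\partial V\subset D$. The maximum principle would then give $u(p)<0$, whereas $u\ge0$ on $\partial D$.

Identify $\Lambda$ with $\mathbb C$. The map $T(\lambda)=1/(\lambda-p')$ sends the component of $\widehat{\mathbb C}\setminus\Gamma$ containing $z$ onto a simply connected plane domain that omits $T(p)$. By Koebe's theorem,
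$$K_{D\cap\Lambda}(z)\ge\frac{|T'(z)|^2}{16\pi|T(z)-T(p)|^2}=\frac{d^2}{16\pi|z-p'|^2\,\delta_D(z)^2}.$$
Theorem 1.2 now gives the first estimate, for all $z\in D$.

**The distance.** We claim that there is $N_0$ such that
$$N(z)\ge N_0,\quad N(z')\ge N(z)^{4n+3}\quad\Longrightarrow\quad|\langle f_z,f_{z'}\rangle|\le\tfrac12. \tag{2.3}$$
Choose $\tau\le1/4$ with $2c_n\tau^2\le1/16$, and let $m,F$ be given by Lemma 2.4 at $z$. It suffices to prove that $|F(z')|^2\le K_D(z')/16$.

By the kernel estimate, $|F(z')|^2/K_D(z')\le Ce^{2C_0m-2L(z')}$. So there is a constant $C_1$ such that we are done whenever $L(z')\ge C_1m$.

Suppose that $L(z')<C_1m$. For $N_0$ large,
$$1/\varepsilon(z')\ge\tfrac12N(z)^{4n+3}\ge cN(z)\,m^{2n+1}.$$
Choose $p\in B_{z'}$ with $u(p)=-\varepsilon(z')$. Lemma 2.3, with $r=\delta_D(z')/4$ and $\rho=2r$, gives
$$A_D(z')\subset\{g_D(\cdot,p)<-1/(2C_1m)\}.$$
By Lemma 2.2 with $v=u$,
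$$\operatorname{vol}\big(A_D(z')\cap\{u<-1/m\}\big)\le C\exp\big(-cN(z)^{1/n}m\big).$$
Consequently, for $N_0$ large,
$$\int_{A_D(z')}|F|^2\le\tau^2+C\exp\big(2C_0m-cN(z)^{1/n}m\big)\le2\tau^2 .$$
Theorem 1.3 completes the proof of (2.3).

We may assume that $N_0\ge N(z_0)$. Let $N(z)\ge N_0^{(4n+3)^i}$. Every curve from $z_0$ to $z$ meets the levels $N=N_0^{(4n+3)^l}$, $l=0,\dots,i$, in succession. By (2.3) and Theorem 1.1, the passage between two consecutive levels has length at least $\pi/3>1$. Hence
$$b_D(z_0,z)\ge\frac{\log\log N(z)}{\log(4n+3)}-C.$$
Since $N\ge L$, the theorem follows. ∎

**Remark 2.5.** For $U=\mathbb C^n$ the domains in Theorem 2.1 are Runge. Chen asks whether every bounded pseudoconvex Runge domain is Bergman complete [Chen 5, Problem 2.2.19]. We do not settle this general question.

## 3. Reinhardt domains

**Theorem 3.1.** *For every $n\ge4$ there are a bounded pseudoconvex complete Reinhardt domain $D\subset\mathbb C^n$ and points $z^j\to\partial D$ such that*
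$$b_D(0,z^j)\le C\log\log\log\frac1{\delta_D(z^j)}.$$

Such a domain is balanced and even hyperconvex. We shall build a path along which successive groups of monomials dominate the Bergman kernel. Their degrees grow doubly exponentially, while an arithmetic condition keeps the length of each transition bounded. The relevance of arithmetic to the Bergman geometry of Reinhardt domains goes back to Zwonek [Zwo].

*Proof.* Taking products with discs, we may assume that $n=4$. Throughout, $j$ is large and the constants are independent of $j$.

**Step 1. The domain.** Put $k_0=2^{100}$. For $j\ge1$ choose $A_j$ so that $A_j-1$ is a prime in $(k_{j-1}^{1/10},2k_{j-1}^{1/10}]$, and put $k_j=A_jk_{j-1}$. These primes increase strictly, and $\log k_j\asymp(11/10)^j$. Let
$$a_j=\begin{cases}(A_j,1,1),&j\text{ odd},\\(1,A_j,1),&j\text{ even},\end{cases}\qquad\gamma_j=(a_j,k_j),\qquad\Delta_j=2^{-j},$$
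and define
$$D=\{z\in\mathbb D^4:\ |z^{\gamma_j}|<e^{-6k_j\Delta_j}\text{ for all }j\ge1\}.$$
Locally in $\mathbb D^4$, all but finitely many of these inequalities hold automatically. So $D$ is a pseudoconvex complete Reinhardt domain. Its logarithmic image is the convex set
$$\Omega=\{(x,y)\in(-\infty,0)^3\times(-\infty,0):\ \ell_j(x,y)<0\text{ for all }j\},$$
where $\ell_j(x,y)=\langle a_j,x\rangle+k_j(y+6\Delta_j)$. We identify $v\in\mathbb R^3$ with $(v,0)\in\mathbb R^4$.

Put $\xi_j=-x_1/k_{j-1}$ for odd $j$, and $\xi_j=-x_2/k_{j-1}$ for even $j$. Then
$$\ell_j/k_j=y+6\Delta_j-\xi_j-\xi_{j+1}+x_3/k_j,\qquad\xi_{j+2}=\xi_j/(A_jA_{j+1}).$$
Let $W_j$ be the box
$$|y+2\Delta_j|\le\tfrac14\Delta_j,\quad2\Delta_j\le\xi_j\le4\Delta_j,\quad\tfrac12\Delta_j\le\xi_{j+1}\le2\Delta_j,\quad\tfrac12\Delta_j\le-x_3/k_{j-1}\le2\Delta_j.$$
On $W_j$ we have $\ell_i<0$ for all $i\ne j,j+1$. For $i\ge j+2$ this holds because $y+6\Delta_i<0$. For $i\le j-1$ it holds because
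$$\xi_i+\xi_{i+1}\ge\xi_{j-1}\ge A_{j-1}A_j\Delta_j/2>3.$$

For $|y+2\Delta_j|\le\Delta_j/4$, let $Q_j(y)$ be the point of height $y$ with $x_3=-\Delta_jk_{j-1}$ and $\ell_j=\ell_{j+1}=0$. There $\xi_j=3\Delta_j+o(\Delta_j)$ and $\xi_{j+1}=y+3\Delta_j+o(\Delta_j)$. Thus $Q_j(y)\in W_j\cap\partial\Omega$.

Write $Q_j=Q_j(-2\Delta_j)$. Since $A_{j+1}^4=o(\Delta_jk_{j-1})$, we obtain
$$|V|\le A_{j+1}^4,\quad|V_4|\le\tfrac14\Delta_j,\quad\langle\gamma_j,V\rangle\le0,\quad\langle\gamma_{j+1},V\rangle\le0\quad\Longrightarrow\quad Q_j+V\in\overline\Omega. \tag{3.1}$$
If the last two inequalities are strict, then $Q_j+V\in\Omega$.

Let $v_j,v_j'\in\mathbb R^2\times\{0\}$ be dual to $a_j,a_{j+1}$. Their norms are at most $1$. Put
$$P_j(p,q)=Q_j-pv_j-qv_j',$$
so that $\ell_j=-p$ and $\ell_{j+1}=-q$ at this point. Join $P_j(A_j,A_j)$ to $P_j(A_j,A_{j+1}^3)$ and to $P_j(A_{j+1}^3,A_j)$. We call these two segments *horizontal*. Also join $P_{j-1}(A_j^3,A_{j-1})$ to $P_j(A_j,A_{j+1}^3)$, and call this segment *slanted*. The segments form a connected path in $\Omega$.

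We shall show that the image of each segment under the coordinatewise exponential has Bergman length at most $C$. This will prove the theorem. Indeed, for $z^j=\exp P_j(A_j,A_j)$ we then have $b_D(0,z^j)\le Cj$. The points $z^j$ and $\exp Q_j\in\partial D$ differ only in their first two coordinates, which are at most $e^{-\Delta_jk_{j-1}/2}$. Hence $\log\log\log(1/\delta_D(z^j))\ge cj$.

**Step 2. The dominant monomials.** Let $\mathbb N=\{1,2,\dots\}$. For $\gamma=(a,l)\in\mathbb N^3\times\mathbb N$ and $P\in\Omega$ put
$$c_\gamma=\int_\Omega e^{2\langle\gamma,\cdot\rangle},\qquad Z(P)=\sum_\gamma\frac{e^{2\langle\gamma,P\rangle}}{c_\gamma},\qquad\mu_P(\gamma)=\frac{e^{2\langle\gamma,P\rangle}}{c_\gamma Z(P)}.$$
The monomials form an orthogonal basis of $L^2_h(D)$, so $K_D(e^P)=(2\pi)^{-4}e^{-2\sum P_i}Z(P)$. Parametrize a segment affinely by $P(t)$, $0\le t\le1$. The squared Bergman speed $\beta^2$ of $e^{P(t)}$ is then the variance of $X(\gamma)=\langle\gamma,\dot P\rangle$ with respect to the probability $\mu_P$.

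On the horizontal segments put $S=\{a_j,a_{j+1}\}$ and $\lambda=A_j$. On the slanted segment put $S=\{a_j\}$ and $\lambda=-\ell_j(P)\in[A_{j-1},A_j]$. We claim:
$$\text{for each }a\in\mathbb N^3\setminus S\text{ there is }v\in\mathbb R^3\text{ with }P+v\in\overline\Omega\text{ and }\langle a,v\rangle\ge2\lambda. \tag{3.2}$$

Consider first a horizontal segment. Let $\nu=a_j\times a_{j+1}\in\mathbb Z^3$. If $\langle a,\nu\rangle\ne0$, take $v=\pm2\lambda\nu$.

Otherwise $a=sa_j+ta_{j+1}$ with real $s,t$. Comparing coordinates shows that $s+t$, $s(A_j-1)$ and $t(A_{j+1}-1)$ are integers. Since $A_j-1$ and $A_{j+1}-1$ are coprime, $s$ and $t$ are integers. If $s<0$, take $v=-2\lambda v_j$. If $t<0$, take $v=-2\lambda v_j'$. In the remaining case $s+t\ge2$, and we take $v=\lambda(v_j+v_j')$. In every case (3.1) gives $P+v\in\overline\Omega$.

Now consider the slanted segment. Let $e_1,e_2,e_3$ be the standard basis, let $a_{j,i}$ be the coordinates of $a_j$, and consider the vectors
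$$v=\lambda e_3\pm A_j(e_i-a_{j,i}e_3),\qquad i=1,2.$$
They satisfy $\ell_j(P+v)=0$. At the initial point, $\ell_{j-1}(P+v)\le-A_j^3+A_{j-1}+A_j^2<0$. At the final point, $\ell_{j+1}(P+v)\le-A_{j+1}^3+A_j+A_jA_{j+1}<0$. By (3.1) and convexity, $P+v\in\overline\Omega$ along the whole segment. For $a=(a^1,a^2,a^3)$ we have
$$\langle a,v\rangle=a^3\lambda\pm A_j(a^i-a^3a_{j,i}).$$
If $a\ne a_j$, this is at least $2\lambda$ for a suitable $i$ and sign. This proves (3.2).

Put $k=k_{j+1}$ and $\eta=1/(4k)$. Again by (3.1) and convexity, $P+\eta(1,1,1,1)\in\overline\Omega$. For $a\notin S$ take $v$ from (3.2), and put $V=\frac34v+\frac14\eta(1,1,1,1)$. Then $P+V+(-\infty,0)^4\subset\Omega$. With $|\gamma|$ denoting the sum of the coordinates, this gives
$$c_\gamma\ge\frac{e^{2\langle\gamma,P+V\rangle}}{16|\gamma|^4},\qquad2\langle\gamma,V\rangle\ge3\lambda+\frac{\eta|\gamma|}2.$$

On the other hand, $\ell_i(P)=-\lambda$ for some $i\in\{j,j+1\}$. On $\Omega$ we have $\ell_i\le\min\{0,\,3k+x_1+x_2+x_3+y\}$. Therefore
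$$Z(P)\ge e^{-2\lambda}\Big/\int_\Omega e^{2\ell_i}\ge ck^{-4}e^{-2\lambda}.$$
It follows that $\mu_P(\gamma)\le Ck^4|\gamma|^4e^{-\lambda-\eta|\gamma|/2}$ for $a\notin S$. Since $\lambda\ge k^{1/20}$,
$$\sum_{a\notin S}|\gamma|^2\mu_P(\gamma)\le Ck^{14}e^{-\lambda}\le k^{-10}.$$
Also $|\dot P|\le k$. Thus, for every real $b$ with $|b|\le2k^2$,
$$\beta^2\le1+\sum_{a\in S}\mu_P(\gamma)\,(X(\gamma)-b)^2. \tag{3.3}$$

**Step 3. The horizontal segments.** Here $X$ depends only on $a$, and so takes two values $X_1,X_2$ for $a\in S$. Let $\theta(t)$ be the conditional probability of $a=a_j$, given $a\in S$. Taking $b=\theta X_1+(1-\theta)X_2$ in (3.3), we get
$$\beta^2\le1+\theta(1-\theta)(X_1-X_2)^2.$$
Since $y$ is constant, $\theta'=2\theta(1-\theta)(X_1-X_2)$. In particular $\theta$ is monotone, and the length is at most
$$1+\int_0^1\frac{d\theta}{2\sqrt{\theta(1-\theta)}}=1+\frac\pi2 .$$

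**Step 4. The slanted segment.** Write $\Delta=\Delta_j$. The height $y$ of $P$ runs from $-4\Delta$ to $-2\Delta$. Take $b=\langle\gamma_j,\dot P\rangle$ in (3.3). It then suffices to prove that
$$\sum_ss^2\mu_P(a_j,k_j+s)\le C\Delta^{-2}. \tag{3.4}$$
For fixed $P$, the numbers $\mu_P(a_j,k_j+s)$ are proportional to $1/I(s)$, where
$$I(s)=\int_{-\infty}^0\Phi(y')e^{2s(y'-y)}\,dy',\qquad\Phi(y')=\int_{\{x:\,(x,y')\in\Omega\}}e^{2\ell_j(x,y')}\,dx.$$

The points $Q_{j-1}(-9\Delta/2)$ and $Q_j(-7\Delta/4)$ lie in $\overline\Omega\cap\{\ell_j=0\}$. A homothety of ratio $\vartheta\in(0,1]$ centered at either point maps $\Omega$ into itself and replaces $\ell_j$ by $\vartheta\ell_j\ge\ell_j$. If it sends height $y'$ to height $y_1$, then $\Phi(y_1)\ge\vartheta^3\Phi(y')$. Use the lower center when $y'>y_1$, and the upper one otherwise. We obtain
$$\Phi(y')\le(1+8|y'-y_1|/\Delta)^3\,\Phi(y_1)\qquad\text{for }y'<0,\quad-\tfrac{33}8\Delta\le y_1\le-\tfrac{15}8\Delta.$$

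In particular, $\Phi\ge c\Phi(y)$ on $[y-\Delta/8,y+\Delta/8]$. Hence
$$I(s)\ge c\Delta\Phi(y)e^{|s|\Delta/8}\qquad\text{for all }s.$$
Taking $y_1=y$ and using $y'-y\le4\Delta$, we also get
$$I(s)\le C\Delta\Phi(y)\qquad\text{for }1/\Delta\le s\le2/\Delta.$$
Therefore $\sum s^2/I(s)\le C/(\Delta^4\Phi(y))$ and $\sum1/I(s)\ge c/(\Delta^2\Phi(y))$. This proves (3.4). ∎

**Remark 3.2.** We leave open the optimal rate for balanced domains in $\mathbb C^2$ and $\mathbb C^3$.

## 4. Hartogs domains

A bounded pseudoconvex Hartogs domain over $D$ with balanced fibers is a bounded domain of the form
$$G_D=\{(z,w)\in D\times\mathbb C^m:\ H(z,w)<1\},$$
where $\log H$ is plurisubharmonic and $H(z,\lambda w)=|\lambda|H(z,w)$.

Say that a bounded pseudoconvex domain $\Omega$ has *property* (G) if $\operatorname{vol}A_\Omega(q)\to0$ as $q\to\partial\Omega$. By Theorems 1.1 and 1.3, property (G) implies $(*)$ and Bergman completeness. Hyperconvex domains have property (G), as one sees from Lemma 2.2; this is how their completeness was proved in [Bło-Pfl] and [Her].

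**Theorem 4.1.** *Let $\Omega$ have property (G), and let $u$ be plurisubharmonic on $\Omega$. Then every component $D$ of $\{u<0\}$ has property (G).*

*Proof.* Let $q\to p\in\partial D$. If $p\in\partial\Omega$, use $A_D(q)\subset A_\Omega(q)$.

Let $p\in\Omega$, so that $u(p)\ge0$. For $s>0$ put $v=u-u(p)-s$, and let $D'$ be the component of $\{v<0\}$ containing $p$. Then $D\subset D'$ and $v(p)=-s$. Apply Lemma 2.3 on $D'$, with $r$ so small that $\kappa\le2$. For $q$ close to $p$ it gives
$$A_D(q)\subset A_{D'}(q)\subset\{g_{D'}(\cdot,p)<-1/2\}.$$
Since $v<u$, Lemma 2.2 yields, for every $a>0$,
$$\limsup_{q\to p}\operatorname{vol}A_D(q)\le\operatorname{vol}(D\cap\{u\ge-a\})+Ce^{-c(a/s)^{1/n}}.$$
The constants do not depend on $a$ or $s$. Let $s\to0$, and then $a\to0$. ∎

**Corollary 4.2.** *If $D$ has property (G), then so does every $G_D$ as above. In particular, $G_D$ is Bergman complete.*

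*Proof.* Let $B$ be a ball with $G_D\subset D\times B$. Since $A_{D\times B}(q,q')\subset A_D(q)\times A_B(q')$, the product has property (G). Apply Theorem 4.1 to $\log H$. ∎

**Remark 4.3.** The corollary can be iterated. It applies over every bounded pseudoconvex balanced domain. If the Minkowski functional of that domain is discontinuous, the base is not taut, so it is neither hyperconvex nor $c^i$-complete.

## 5. Zalcman type domains

It is known that fibers of radius $|z|^N$ over the punctured disc give an incomplete domain (see [Chen 3], [Chen-For-Wu]). We show that a suitable choice of fibers makes an irregular boundary point behave like a puncture.

**Theorem 5.1.** *Let $D\subset\mathbb C$ be a bounded domain, and let $0\in\partial D$ be irregular for the Dirichlet problem. Suppose that there is a $C^1$ curve $\gamma:(0,1]\to D$ of finite length with $\gamma(t)\to0$ as $t\to0$ and*
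$$\delta_D(\gamma(t))\ge c|\gamma(t)|^\kappa$$
*for some $\kappa\ge1$. Then there is a continuous subharmonic function $u\ge0$ on $D$ such that*
$$G=\{(z,w)\in D\times\mathbb C:\ |w|<e^{-u(z)}\}$$
*is not Bergman complete.*

*Proof.* Put $X_j=\{2^{-j-1}\le|z|\le2^{-j}\}\setminus D$. We omit the indices for which this set is empty. By Wiener's criterion [Ran, Theorem 5.4.1],
$$\sum_j\frac{j}{\log(1/\operatorname{cap}X_j)}<\infty,$$
where $\operatorname{cap}$ is the logarithmic capacity.

Choose a finite union of closed discs $Y_j$ that contains $X_j$ in its interior and lies within distance $e^{-j^2}$ of $X_j$. Capacity is continuous under decreasing limits of compact sets. So we may arrange that the numbers $L_j=\log(1/\operatorname{cap}Y_j)$ satisfy $\sum j/L_j<\infty$. In particular, $L_j/j\to\infty$.

Let $p_j(z)=\int\log|z-\zeta|\,d\mu_j(\zeta)$ be the equilibrium potential of $Y_j$. It is continuous, equals $-L_j$ on $Y_j$, and satisfies $p_j\ge\log\operatorname{dist}(\cdot,Y_j)$.

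Fix a smooth $h:\mathbb R\to[0,1]$ with $h=1$ on $(-\infty,-3/4]$ and $h=0$ on $[-1/2,\infty)$. Put $\chi_j=h(p_j/L_j)$. This function is smooth and equals $1$ on $Y_j$. The flux of $p_j$ through its level curves is $2\pi$, so
$$\int|\nabla\chi_j|^2\le C/L_j.$$
The support of $\chi_j$ lies within distance $e^{-L_j/2}$ of $Y_j$. The hypothesis on $\gamma$ gives $\operatorname{dist}(\gamma,X_j)\ge c2^{-\kappa j}$. Thus, for large $j$,
$$\operatorname{supp}\chi_j\subset\{2^{-j-2}\le|z|\le2^{1-j}\},\qquad\operatorname{dist}(\gamma,\operatorname{supp}\chi_j)\ge c2^{-\kappa j}. \tag{5.1}$$

Fix an integer $N>2\kappa$. Choose $J$ so large that (5.1) holds for $j\ge J$, that $p_j\le0$ on $\{|z|\le1/2\}$ for $j\ge J$, and that $\sum_{j\ge J}2Nj/L_j\le1/2$. Define
$$\psi_0=\sum_{j\ge J}\frac{2Nj}{L_j}\,p_j,\qquad\psi=\max\{\psi_0,\,N\log|z|\},\qquad u=\psi-N\log|z|.$$
Then $u$ is continuous, subharmonic and nonnegative on $D$, and $\psi$ is bounded above on $D$. The function $\psi_0$ is the potential of a measure of mass at most $1/2$, so Jensen's inequality gives $\int_De^{-2\psi}<\infty$. On $\operatorname{supp}\chi_j$ we have $\psi_0\le-Nj$, and therefore
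$$e^\psi\le C2^{-Nj}\quad\text{on }\operatorname{supp}\chi_j. \tag{5.2}$$

Let $\mathcal H$ be the space of $F\in\mathcal O(D)$ with $\|F\|_\psi^2=\int_D|F|^2e^{-2\psi}<\infty$, and let $K_\psi$ be its kernel on the diagonal. Since $1\in\mathcal H$, we have $K_\psi\ge c$. Expanding in powers of $w$ gives $K_G(z,0)=K_\psi(z)/(\pi|z|^{2N})$. Hence
$$\beta_G((z,0);(1,0))^2=\frac{\partial^2\log K_\psi}{\partial z\,\partial\bar z}\le\frac{\sup\{|F'(z)|^2:\ \|F\|_\psi\le1\}}{K_\psi(z)}. \tag{5.3}$$

Let $\theta$ be a smooth cut-off function that equals $1$ near $0$ and is supported in $\{|z|<2^{-J-1}\}$. Put $\eta=\theta\prod_{j\ge J}(1-\chi_j)$. This function is smooth off $0$ and vanishes near each point of $\mathbb C\setminus(D\cup\{0\})$. It equals $1$ near $\gamma(t)$ for small $t$. For such $z=\gamma(t)$ and $F\in\mathcal H$, the Cauchy–Pompeiu formula gives
$$|F'(z)|\le\frac1\pi\int_D\frac{|F|\,|\bar\partial\eta|}{|\zeta-z|^2}\,dA(\zeta).$$
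The origin contributes nothing. Indeed, an additional cut-off at radius $r$ produces an error $O(\|F\|_{L^2(D\cap\{|\zeta|<r\})})$, which tends to $0$ with $r$.

By (5.1), (5.2) and the Cauchy–Schwarz inequality,
$$|F'(z)|\le C\|F\|_\psi\Big(1+\sum_{j\ge J}2^{(2\kappa-N)j}L_j^{-1/2}\Big)\le C\|F\|_\psi .$$
In view of (5.3), the curve $(\gamma(t),0)$ has finite Bergman length. It tends to $(0,0)\notin G$, so $G$ is not Bergman complete. ∎

As in [Jar-Pfl-Zwo], a *Zalcman type domain* is a domain
$$D=\mathbb D\setminus\Big(\{0\}\cup\bigcup_j\overline B(a_j,r_j)\Big),\qquad a_j\to0,$$
where the closed discs lie in $\mathbb D$, are pairwise disjoint, and avoid a fixed closed disc $B\subset\mathbb D$ with $0\in\partial B$.

**Corollary 5.2.** *A Zalcman type domain $D$ is hyperconvex if and only if every bounded pseudoconvex Hartogs domain over $D$ with balanced fibers is Bergman complete.*

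*Proof.* If $D$ is hyperconvex, use Corollary 4.2. Otherwise $D$ has an irregular boundary point, which must be $0$. Apply Theorem 5.1 to the radius of $B$ ending at $0$. ∎

**Example 5.3.** Take $a_j=3\cdot2^{-j-2}$ and $r_j=e^{-j^3}$ for $j\ge2$. The Wiener series is $\sum j^{-2}<\infty$, so $D$ is not hyperconvex. For $z\in D$ with $2^{-j-1}\le|z|\le2^{-j}$, the test function $1/(\zeta-a_j)$ gives
$$K_D(z)\ge\frac{4^{j-1}}{2\pi(j^3+1)}.$$
Every boundary point other than $0$ admits an exterior tangent disc. Hence $D$ satisfies $(*)$. In the plane, $(*)$ implies Bergman completeness [Chen 2].

By Corollary 5.2, some bounded pseudoconvex Hartogs domain over this Bergman complete domain is not Bergman complete. This answers the question in [Jar-Pfl-Zwo, Remark 3.7] in the negative.

**Remark 5.4.** The proof of Corollary 5.2 applies to every bounded plane domain whose irregular boundary points are accessible as in Theorem 5.1. We do not have a characterization without this assumption.
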